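\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[margin=2.6cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bW}{\mathbb{W}}
\newcommand{\Wh}{\mathbb{W}_{\rm hom}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cP}{\mathscr{P}}
\newcommand{\sd}{\mathsf{d}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\uf}{\underline{f}}
\newcommand{\oW}{\overline{W}}
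\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\load}{load}
\DeclareMathOperator{\sgn}{sgn}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Optimal rates for discrete optimal transport]{Optimal rates in the homogenisation of discrete optimal transport}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the rate at which dynamical transport metrics on a periodic graph approach their homogenised Kantorovich limit. Gladbach, Kopfer, Maas and Portinale identified this limit, first for one-dimensional meshes and later in all dimensions, without an error estimate. We prove that on a torus of $N$ periods the error is $O(N^{-2/3})$, uniformly over all pairs of probability measures, for every periodic graph in every dimension and every choice of means. For a class of means containing the logarithmic, arithmetic, geometric and harmonic means, the error is $O(N^{-1}\log N)$. Both rates are optimal in every dimension, also for the Gromov--Hausdorff distance.
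\end{abstract}

\maketitle

\section{Introduction}

A discrete version of the Benamou--Brenier formula \cite{BB} defines a geodesic distance between probability measures on a finite graph \cite{CHLZ,Maas,Mielke}. This distance turns reversible Markov chains into gradient flows and underlies a theory of discrete Ricci curvature \cite{EM}. Its behaviour on large scales is sensitive to the microstructure of the graph. For periodic meshes on the circle, Gladbach, Kopfer, Maas and Portinale \cite{GKMP20} proved convergence to a multiple of the Kantorovich metric $\bW_2$, the factor being given by a cell problem.

In this paper we find the optimal rate of this convergence, for periodic graphs in any dimension. We first describe the setting.

\subsection*{Discrete optimal transport on periodic graphs}

Let $\cX=\Z^d\times V$ with $V$ finite, and write $[x]\in\Z^d$ for the first coordinate of $x\in\cX$. Let $\cE$ be a $\Z^d$-invariant set of edges making $\cX$ a connected, locally finite graph. We orient the edges periodically, so that $e$ runs from $e^-$ to $e^+$, and set
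\[
\nabla_e\phi=\phi(e^+)-\phi(e^-),\qquad \dive J(x)=\sum_{e^-=x}J_e-\sum_{e^+=x}J_e,\qquad \xi_e=[e^+]-[e^-].
\]
The quotient by $N\Z^d$ is denoted by $(\cX_N,\cE_N)$; loops and multiple edges are kept. For $N=1$ we write $(V,E)$.

Each edge carries a \emph{mobility} $\theta_e$, depending only on its class in $E$. By this we mean a continuous, concave, $1$-homogeneous function $\R_+^2\to\R_+$ with $\theta_e(1,1)>0$. We abbreviate $\theta_e(m)=\theta_e(m(e^-),m(e^+))$ and define $\cA(m,J)=\sum_eJ_e^2/\theta_e(m)$, with $0/0=0$. The discrete transport metric on $\cP(\cX_N)$ is given by
\[
\cW_N^2(m^0,m^1)=\frac1{N^2}\inf\bigg\{\int_0^1\cA(m_t,J_t)\dd t\ :\ \partial_tm+\dive J=0,\ m_0=m^0,\ m_1=m^1\bigg\}.
\]
The associated cell problem is posed on $(V,E)$:
\begin{equation}\label{eq:cell}
\|v\|^2=\min\Big\{\cA(m,J)\ :\ m\in\cP(V),\ \dive J=0,\ \sum_{e\in E}J_e\xi_e=v\Big\},\qquad v\in\R^d.
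\end{equation}
It defines a norm. Let $\Wh$ be the quadratic Kantorovich metric on $\cP(\bT^d)$ for the distance that this norm induces on $\bT^d=\R^d/\Z^d$. We embed discrete measures by $\iota_Nm=\sum_xm(x)\delta_{[x]/N}$.

\subsection*{One-dimensional meshes}

In \cite{GKMP20} one fixes points $0=r_0<\dots<r_K=1$ and $z_k\in(r_k,r_{k+1})$, extended periodically, and means $\theta_{k,k+1}$, that is, mobilities with $\theta_{k,k+1}(1,1)=1$. Put $\pi_k=r_{k+1}-r_k$ and $d_{k,k+1}=z_{k+1}-z_k$. The metric studied there is $\cW_N$ for the path graph with $V=\{0,\dots,K-1\}$ and
\begin{equation}\label{eq:mesh}
\theta_e(\alpha,\beta)=\frac1{d_{k,k+1}}\,\theta_{k,k+1}\Big(\frac\alpha{\pi_k},\frac\beta{\pi_{k+1}}\Big),\qquad e=(k,k+1).
\end{equation}
In this case $\Wh=\sqrt{c^\star}\,\bW_2$, where $c^\star=\|1\|^2=\min_{m\in\cP(V)}\sum_{e\in E}1/\theta_e(m)$.

\subsection*{The discrete-to-continuous limit}

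Gigli and Maas \cite{GM} proved Gromov--Hausdorff convergence of $\cW_N$ for the cubic grid. For finite volume meshes, the limit is $\bW_2$ only under an isotropy condition \cite{GKM}. The one-dimensional theorem of \cite{GKMP20} was extended to all periodic graphs, and to general convex costs, in \cite{GKMP23}. Costs of linear growth are treated in \cite{PQ}, and stationary random graphs in \cite{GK}. These convergence theorems are qualitative. To our knowledge, no rate valid for all pairs of measures has been established for $\cW_N$, even on the uniform one-dimensional grid.

The optimal rate depends on the smoothness of the mobilities.

\begin{definition}[Regular mobility]
A mobility $\theta$ is \emph{regular} if the function $u\mapsto\log\theta(e^u,1)+\Lambda u^2$ is convex on $\R$ for some $\Lambda<\infty$.
\end{definition}

The logarithmic mean $\int_0^1\alpha^s\beta^{1-s}\dd s$ is regular, as are the arithmetic, geometric and harmonic means. Weights as in \eqref{eq:mesh} preserve regularity. The minimum is not regular. We set
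\[
\eps_N=\begin{cases}N^{-1}\log N&\text{if every $\theta_e$ is regular},\\ N^{-2/3}&\text{otherwise}.\end{cases}
\]

\begin{theorem}[Main result]\label{thm:main}
For every periodic graph and every family of mobilities there exists $C<\infty$ such that, for all $N\ge2$ and $m^0,m^1\in\cP(\cX_N)$,
\begin{equation}\label{eq:main}
\big|\cW_N(m^0,m^1)-\Wh(\iota_Nm^0,\iota_Nm^1)\big|\le C\eps_N .
\end{equation}
Moreover, the Gromov--Hausdorff distance $\Delta_N$ between $(\cP(\cX_N),\cW_N)$ and $(\cP(\bT^d),\Wh)$ satisfies $\Delta_N\le C\eps_N$.
\end{theorem}

\begin{theorem}[Optimality]\label{thm:sharp}
Consider an arbitrary one-dimensional mesh, or the cubic grid in an arbitrary dimension. Suppose that all means are logarithmic, or that all means equal the minimum. Then there exists $c>0$ such that $\Delta_N\ge c\eps_N$ for large $N$. The left-hand side of \eqref{eq:main} is then at least $c\eps_N$ for a pair of Dirac masses.
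\end{theorem}

\begin{remark}[The one-dimensional theorem]
Let $P_N$ assign to each cell of the rescaled mesh its mass. Since $\bW_2(\mu,\iota_NP_N\mu)\le1/N$, Theorem \ref{thm:main} sharpens \cite[Theorem 1.1]{GKMP20} to
\[
\sup_{\mu_0,\mu_1}\big|\cW_N(P_N\mu_0,P_N\mu_1)-\sqrt{c^\star}\,\bW_2(\mu_0,\mu_1)\big|\le C\eps_N .
\]
\end{remark}

\begin{remark}[Degenerate cell problems]
We assume nothing about the minimisers in \eqref{eq:cell}. They may vanish at some vertices and depend discontinuously on $v$. The norm need not be smooth or strictly convex.
\end{remark}

\begin{remark}[Rates for related problems]
Errors of order $\sqrt h$ at length scale $h$ are known for non-local Wasserstein distances \cite{SW}, and for a discretisation of the dual transport problem by monotone schemes \cite{IL}. Both works use Hamilton--Jacobi duality, as we do. For continuous periodic Lagrangians the homogenisation error is $O(h)$; see \cite{TY}, and \cite{DEHZ} for the Wasserstein space. There the cost is a sum over individual particles, whereas $\theta_e$ couples the masses at two vertices. Theorem \ref{thm:sharp} shows that $O(h)$ fails in our setting. The rate $h\log(1/h)$ also occurs for viscous Hamilton--Jacobi equations \cite{CD,LTY}.
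\end{remark}

\subsection*{Heuristics}

The following non-rigorous computation explains the two rates. Let a bump of width $w(t)$, measured in periods, travel a distance $N$ in time $N$. Neighbouring densities have relative difference $1/w$. This raises the energy by about $w^{-2}$ for a smooth mean, and by about $w^{-1}$ for a mean with a corner. Changing the width costs $\dot w^2$. To join two Dirac masses one should therefore minimise
\[
\int_0^N\big(\dot w^2+w^{-\gamma}\big)\dd t,\qquad w(0)=w(N)=1,\qquad\gamma\in\{1,2\}.
\]
For $\gamma=2$ the width grows like $t^{1/2}$, at a cost of order $\log N$. For $\gamma=1$ it grows like $t^{2/3}$, at a cost of order $N^{1/3}$. Division by $N$ gives $\eps_N$.

\subsection*{Organisation of the paper}

Section \ref{sec:prel} contains a priori bounds and a duality formula. Section \ref{sec:norm} describes the effective norm in terms of calibrations. In Section \ref{sec:lower} we prove the lower bound for $\cW_N$ by building Hamilton--Jacobi subsolutions out of calibrations. Section \ref{sec:upper} proves the upper bound, by an explicit construction in general and by a heat kernel argument for regular mobilities. The proofs of Theorems \ref{thm:main} and \ref{thm:sharp} are completed in Section \ref{sec:GH}.

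\section{Preliminaries}\label{sec:prel}

Constants $C,c>0$, and those implicit in $O(\cdot)$, depend only on the periodic graph and its mobilities. Functions on a quotient graph are identified with periodic functions on $\cX$.

\subsection{Mobilities}

A mobility is superadditive, by concavity and homogeneity. Hence it is non-decreasing in both variables, and
\begin{equation}\label{eq:minmax}
\theta(1,1)\min\{\alpha,\beta\}\le\theta(\alpha,\beta)\le\theta(1,1)\max\{\alpha,\beta\}.
\end{equation}
Regularity will be used only through the next inequality.

\begin{lemma}[Expansion of regular mobilities]\label{lem:regular}
If $\theta$ is regular, there exists $\Lambda'<\infty$ with the following property. For all $\alpha,\beta\ge0$ there is $\lambda\in[0,1]$ such that
\begin{equation}\label{eq:regular}
\theta(\alpha s,\beta t)\ge\theta(\alpha,\beta)\Big[\lambda s+(1-\lambda)t-\Lambda'\big(\sqrt s-\sqrt t\big)^2\Big]\qquad\text{for all }s,t\ge0.
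\end{equation}
\end{lemma}

\begin{proof}
If $\alpha\beta=0$, use homogeneity with $\lambda\in\{0,1\}$. Otherwise, let $\lambda$ be the right derivative of $\log\theta(e^{\,\cdot},1)$ at $\log(\alpha/\beta)$. Monotonicity and homogeneity give $\lambda\in[0,1]$. Put $u=\log(s/t)$. If $|u|\le1$, then $u\ge e^u-1-u^2$, so that
\[
\frac{\theta(\alpha s,\beta t)}{\theta(\alpha,\beta)}\ge te^{\lambda u-\Lambda u^2}\ge\lambda s+(1-\lambda)t-(\Lambda+1)tu^2 ,
\]
and $tu^2\le C(\sqrt s-\sqrt t)^2$. In all other cases the bracket in \eqref{eq:regular} is non-positive once $\Lambda'$ is large.
\end{proof}

\subsection{A priori bounds}

We work at the scale of the lattice. For $x,y\in\cX_N$ let $\sd(x,y)$ be the minimum of $\|[x']-[y']\|$ over all lifts $x',y'\in\cX$, and set
\[
\cD(m^0,m^1)=N\cW_N(m^0,m^1),\qquad\cK(m^0,m^1)=N\Wh(\iota_Nm^0,\iota_Nm^1).
\]
Thus $\cK^2$ is the static transport cost for $\sd^2$, and $\cD^2/T$ is the least action of a curve on a time interval of length $T$. Concatenation of curves gives the triangle inequality for $\cD$.

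The function $(\alpha,\beta,J)\mapsto J^2/\theta(\alpha,\beta)$ is convex, $1$-homogeneous and lower semicontinuous, hence countably subadditive. This yields a \emph{folding principle}. Suppose that a graph is mapped to $\cX_N$ so that oriented edges go to oriented edges with the same mobility. Then summable solutions of the continuity equation push forward to solutions, and the energy does not increase.

\begin{lemma}[Coarse bounds]\label{lem:coarse}
We have $\cD(\delta_x,\delta_y)\le C(1+\sd(x,y))$. For any coupling $\Gamma$ of $m^0$ and $m^1$,
\begin{equation}\label{eq:convex}
\cD^2(m^0,m^1)\le\sum_{x,y}\Gamma(x,y)\,\cD^2(\delta_x,\delta_y).
\end{equation}
\end{lemma}

\begin{proof}
Move a unit mass across one edge, with masses $\cos^2(\pi t/2)$ and $\sin^2(\pi t/2)$ at its endpoints. By \eqref{eq:minmax} the energy is bounded. The graph distance is at most $C(1+\sd)$ by periodicity, which proves the first claim. The second follows by superposing curves and using the convexity of $\cA$.
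\end{proof}

\subsection{Duality}

A Lipschitz curve $t\mapsto\phi_t\in\R^{\cX_N}$ is a \emph{subsolution} if, for almost every $t$,
\begin{equation}\label{eq:HJ}
\sum_xm(x)\,\partial_t\phi_t(x)+\frac12\sum_e\theta_e(m)|\nabla_e\phi_t|^2\le0\qquad\text{for all }m:\cX_N\to\R_+ .
\end{equation}
By superadditivity, \eqref{eq:HJ} then also holds on $\cX$ for every summable $m\ge0$. The following formula is due to \cite{GLM,EMW} for smooth symmetric means. We include a proof that covers all mobilities.

\begin{proposition}[Duality]\label{prop:dual}
For $T>0$,
\[
\frac{\cD^2(m^0,m^1)}{2T}=\sup\bigg\{\int\phi_T\dd m^1-\int\phi_0\dd m^0\ :\ \phi\text{ is a subsolution on }[0,T]\bigg\}.
\]
The supremum may be restricted to subsolutions of class $C^1$.
\end{proposition}

\begin{proof}
Along any solution of the continuity equation, Young's inequality and \eqref{eq:HJ} give $\frac{\rm d}{{\rm d}t}\int\phi_t\dd m_t\le\frac12\cA(m_t,J_t)$. This proves ``$\ge$''.

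For $\phi\in C^1$ and measurable $m:[0,T]\to\cP(\cX_N)$, let $H(t,m_t)$ be the left-hand side of \eqref{eq:HJ}, and put
\[
\cL(m,\phi)=\int\phi_T\dd m^1-\int\phi_0\dd m^0-\int_0^TH(t,m_t)\dd t .
\]
If $\sup_\phi\cL(m,\phi)=A/2<\infty$, the Riesz representation theorem in $L^2(\theta_e(m_t)\dd t)$ provides $J$ such that $(m,J)$ joins $m^0$ to $m^1$ with action at most $A$. Hence $\inf_m\sup_\phi\cL\ge\cD^2/(2T)$. The functional $\cL$ is concave and continuous in $\phi$. It is convex and lower semicontinuous in $m$, which ranges over a weakly compact convex subset of $L^2$. By the minimax theorem \cite{Sion}, the infimum and the supremum can be interchanged. Finally, $\phi_t-\int_0^t\max_mH(s,m)\dd s$ is a $C^1$ subsolution whose value in the dual problem is $\inf_m\cL(m,\phi)$.
\end{proof}

For the static problem we use Kantorovich duality in the form
\begin{equation}\label{eq:Kant}
\frac{\cK^2(m^0,m^1)}{2t}=\sup_{u:\cX_N\to\R}\bigg\{\int Q_tu\dd m^1-\int u\dd m^0\bigg\},\quad Q_tu(x)=\min_y\Big\{u(y)+\frac{\sd^2(x,y)}{2t}\Big\}.
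\end{equation}

\section{Analysis of the effective norm}\label{sec:norm}

The condition \eqref{eq:HJ} can be checked one edge and one vertex at a time.

\begin{definition}[Majorant]
A family $a=(a_e^-,a_e^+)_e$ of non-negative numbers \emph{majorises} a function $\phi$ \emph{on the edge $e$} if
\[
|\nabla_e\phi|^2\,\theta_e(\alpha,\beta)\le a_e^-\alpha+a_e^+\beta\qquad\text{for all }\alpha,\beta\ge0 .
\]
It is a \emph{majorant} of $\phi$ if this holds on all edges. We write $\load a(x)=\sum_{e^-=x}a_e^-+\sum_{e^+=x}a_e^+$.
\end{definition}

If $a_t$ is a majorant of $\phi_t$ and $2\partial_t\phi_t+\load a_t\le0$, then $\phi$ is a subsolution.

Let $\cG$ be the finite-dimensional space of functions $\psi:\cX\to\R$ that vanish at a fixed vertex and satisfy $\psi(x+z)=\psi(x)+p_\psi\cdot z$ for some $p_\psi\in\R^d$ and all $z\in\Z^d$. Their gradients are functions on $E$.

\begin{definition}[Calibration]
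A \emph{calibration} is a pair $(\psi,a)$, where $\psi\in\cG$ and $a$ is a $\Z^d$-periodic majorant of $\psi$ with $\load a\equiv1$. The set of calibrations is denoted by $\cC$.
\end{definition}

The set $\cC$ is convex. It is compact, since $a_e^\pm\le1$ and $|\nabla_e\psi|^2\le2/\theta_e(1,1)$.

\begin{proposition}[Dual cell problem]\label{prop:cell}
Formula \eqref{eq:cell} defines a norm, and:
\begin{enumerate}[(i)]
\item $\|v\|=\max_{(\psi,a)\in\cC}p_\psi\cdot v$. Consequently, for $x,y\in\cX$,
\begin{equation}\label{eq:calib}
\max_{(\psi,a)\in\cC}\big(\psi(x)-\psi(y)\big)=\|[x]-[y]\|+O(1).
\end{equation}
\item If $\|v\|=1$, there exist $(\psi,a)\in\cC$ and $m^\star\in\cP(V)$ such that $g_e=\nabla_e\psi$, $\theta_e^\star=\theta_e(m^\star)$ and $J_e^\star=\theta_e^\star g_e$ satisfy
\[
p_\psi\cdot v=1,\qquad\dive J^\star=0,\qquad\sum_{e\in E}J_e^\star\xi_e=v,\qquad\sum_{e\in E}\theta_e^\star g_e^2=1 .
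\]
\end{enumerate}
\end{proposition}

\begin{proof}
A flux $J$ is admissible in \eqref{eq:cell} if and only if $\sum_EJ_e\nabla_e\psi=p_\psi\cdot v$ for all $\psi\in\cG$. Put $q_m(\psi)=\sum_E\theta_e(m)|\nabla_e\psi|^2$ and $q=\max_{m\in\cP(V)}q_m$. As the graph is connected, $\sqrt q$ is a norm on $\cG$. Hilbert space duality and the minimax theorem give
\[
\|v\|^2=\min_m\sup_\psi\{2p_\psi\cdot v-q_m(\psi)\}=\sup_\psi\{2p_\psi\cdot v-q(\psi)\}=\Big(\max_{q(\psi)\le1}p_\psi\cdot v\Big)^2 .
\]
In particular $\|\cdot\|$ is a norm.

Calibrations satisfy $q(\psi)\le1$. Conversely, let $q(\psi)\le1$. The concave homogeneous function $\alpha\mapsto\sum_E|\nabla_e\psi|^2\theta_e(\alpha_e^-,\alpha_e^+)$ on $\R_+^{2E}$ is bounded by $\sum_Vm(x)$ on the subspace $\{\alpha_e^\pm=m(e^\pm)\}$. This subspace meets the open orthant. By the Hahn--Banach theorem, $\sum_Vm(x)$ extends to a linear functional that dominates the function on all of $\R_+^{2E}$. Its coefficients form a majorant of load $1$. This proves (i), where \eqref{eq:calib} uses that $\psi(x)-p_\psi\cdot[x]$ is bounded uniformly on $\cC$.

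For (ii), take a maximiser in (i) and a minimiser $(m^\star,J^\star)$ in \eqref{eq:cell}, which exists by lower semicontinuity. Then
\[
0\le\sum_E\frac{(J_e^\star-\theta_e^\star g_e)^2}{\theta_e^\star}=1-2+\sum_E\theta_e^\star g_e^2\le0 .\qedhere
\]
\end{proof}

In the situation of (ii), we define the \emph{defect} of $m\ge0$ on an edge by
\[
D_e(m)=a_e^-m(e^-)+a_e^+m(e^+)-g_e^2\theta_e(m)\ge0 .
\]
Then $\sum_eD_e(m)=\sum_xm(x)-\sum_e\theta_e(m)g_e^2$, and in particular $D_e(m^\star)=0$ for all $e$.

\begin{lemma}[Quadratic defect]\label{lem:defect}
If the mobilities are regular, then $D_e(m^\star f^2)\le C\theta_e^\star|\nabla_ef|^2$ for every $f\ge0$.
\end{lemma}

\begin{proof}
Put $s=f(e^-)^2$ and $t=f(e^+)^2$. By \eqref{eq:regular} and $D_e(m^\star)=0$, there is $b\in\R$, independent of $s,t$, such that
\[
0\le D_e(m^\star f^2)\le b(s-t)+\Lambda'g_e^2\theta_e^\star(\sqrt s-\sqrt t)^2 .
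\]
Letting $s\to t=1$ from both sides shows that $b=0$.
\end{proof}

\section{Proof of the lower bound}\label{sec:lower}

In view of Proposition \ref{prop:dual} and \eqref{eq:Kant}, we seek subsolutions close to $Q_tu$. By \eqref{eq:calib}, this function is approximately a minimum of maxima of calibrated functions. Subsolutions are not stable under these operations, so both must be smoothed.

\subsection{General mobilities}

We mollify in the space dual to the calibrations, which includes variables dual to the majorant $a$. The symmetry of the Hessian then bounds the variation of $a$ along an edge $e$ by the variance of $\nabla_e\psi$. This variance is also what one gains in Jensen's inequality.

\begin{proposition}[Smoothing in the space of calibrations]\label{prop:lift}
Let $u:\cX_N\to\R$, $T>0$ and $\tau\ge1$. There exists $\phi$ on $[\tau,\tau+T]$ such that $\phi/(1+C\tau^{-2})$ is a subsolution, and
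\[
\phi_\tau\le u+C\tau,\qquad\phi_{\tau+T}\ge Q_{T+2\tau}u-C\tau .
\]
\end{proposition}

\begin{proof}
Fix a Euclidean structure on $\bE=\cG\times\R^{2E}\supset\cC$. For $x\in\cX$ define $\hat x\in\bE$ by $\hat x\cdot(\psi,a)=\psi(x)$. For $\zeta\in\bE$ and $t>0$ set
\[
h(\zeta)=\max_{k\in\cC}\,(\zeta\cdot k)_+,\qquad U(t,\zeta)=\min_{y\in\cX}\Big\{u(y)+\frac{h(\zeta-\hat y)^2}{2t}\Big\}.
\]
By \eqref{eq:calib}, the minimum is locally over finitely many $y$. Thus $U$ is locally Lipschitz, and almost everywhere
\[
\nabla U=rk,\qquad\partial_tU=-\tfrac12r^2,\qquad\text{with }r\ge0,\ k=(\psi,a)\in\cC .
\]
Here $r$ grows at most linearly in $\zeta$. Note that $r=\load(ra)$ is a linear function of $rk$. Let $\eta$ be the probability density on $\bE$ proportional to $e^{-|\zeta|/\tau}$, and define
\[
\overline U(t,\cdot)=U(t,\cdot)*\eta,\qquad\phi_t(x)=\overline U(t,\hat x).
\]
This function is $N\Z^d$-periodic, because $u$ is.

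Taking $y=x$ gives $U(\tau,\hat x+\zeta)\le u(x)+C|\zeta|^2/\tau$. Next, $\sd(x,y)\le h(\hat x+\zeta-\hat y)+C(1+|\zeta|)$ by \eqref{eq:calib}. The inequality $\frac{(A+B)^2}{s+t}\le\frac{A^2}s+\frac{B^2}t$ therefore gives
\[
U(\tau+T,\hat x+\zeta)\ge Q_{T+2\tau}u(x)-C(1+|\zeta|)^2/\tau .
\]
Integration against $\eta$ yields both endpoint bounds.

To verify the subsolution property, fix $t$ and write $\av F_x=(F*\eta)(\hat x)$. Then
\[
-2\partial_t\phi_t(x)=\av r_x^2+\Var_x(r).
\]
Set $b_e^\pm=\av r_{e^\pm}\av{ra_e^\pm}_{e^\pm}$, so that $\load b(x)=\av r_x^2$. Fix an edge $e$ and masses $\alpha,\beta$ at its endpoints. By symmetry we may assume $\alpha\ge\beta$. Write $x=e^-$, $y=e^+$, $\av\cdot=\av\cdot_x$ and $g=\nabla_e\psi=(\hat y-\hat x)\cdot k$. We may assume $\av r>0$, since otherwise $r$ vanishes identically. Put
\[
\bar g=\frac{\av{rg}}{\av r},\qquad S=\av r\av{r(g-\bar g)^2}+\epsilon\Var_x(r),
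\]
where $1/\epsilon$ is the maximal degree multiplied by $\max_e\theta_e(1,1)$. Since $rg-\av{rg}=r(g-\bar g)+\bar g(r-\av r)$ and $g$ is bounded,
\[
\omega:=\big\langle|rg-\av{rg}|\big\rangle\le C\min\big\{\sqrt S,\av r\big\}.
\]
The derivative of $\overline U$ in the direction $\hat y-\hat x$ is $G=(rg)*\eta$, and $\nabla G=(rg-\av{rg})*\nabla\eta$. We have $|\nabla\eta|\le\eta/\tau$, and a bounded shift changes $\eta$ by a bounded factor. Hence $|\nabla G|\le C\omega/\tau$ on the segment from $\hat x$ to $\hat y$. Along this segment, $G$ integrates to $\nabla_e\phi$ and $\nabla G$ integrates to $\nabla\overline U(\hat y)-\nabla\overline U(\hat x)$. Therefore
\[
\big|\nabla_e\phi-\av{rg}\big|+\big|\av{rk}_y-\av{rk}_x\big|\le C\omega/\tau .
\]
All the terms on the left are $O(\av r)$, so
\begin{equation}\label{eq:compare}
|\nabla_e\phi|^2\le\av{rg}^2+C\av r\sqrt S/\tau,\qquad\av r\av{ra_e^+}\le b_e^++C\av r\sqrt S/\tau .
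\end{equation}
On the other hand, averaging the inequality $rg^2\theta_e(\alpha,\beta)\le ra_e^-\alpha+ra_e^+\beta$ and multiplying by $\av r$ gives
\[
\big(\av{rg}^2+S-\epsilon\Var_x(r)\big)\theta_e(\alpha,\beta)\le b_e^-\alpha+\av r\av{ra_e^+}\beta .
\]
We insert \eqref{eq:compare} and use $\beta\le C\theta_e(\alpha,\beta)$. As $C\av r\sqrt S/\tau-S\le C\av r^2/\tau^2$, we obtain
\[
|\nabla_e\phi|^2\theta_e(\alpha,\beta)\le b_e^-\alpha+b_e^+\beta+\theta_e(1,1)\,\alpha\,\big(\epsilon\Var_x(r)+C\av r_x^2/\tau^2\big).
\]
Summing over the edges and recalling the choice of $\epsilon$, we conclude that
\[
\sum_e\theta_e(m)|\nabla_e\phi_t|^2\le-2(1+C\tau^{-2})\sum_xm(x)\partial_t\phi_t(x).\qedhere
\]
\end{proof}

\subsection{Regular mobilities}

In this subsection all mobilities are regular. The \emph{soft minimum} at temperature $\tau$ of a countable family $(\phi_i)$, and its \emph{weights}, are
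\[
\phi=-\tau\log\sum_ie^{-\phi_i/\tau},\qquad\omega_i=e^{(\phi-\phi_i)/\tau}.
\]
The soft maximum is defined by changing signs.

\begin{lemma}[Soft minima preserve majorants]\label{lem:soft}
There exists $\epsilon\in(0,\frac12]$ with the following property. Suppose that $a_i$ majorises $\phi_i$ on $e$, and that $|\nabla_e\phi_i|\le\epsilon\tau$, for all $i$. Then $|\nabla_e\phi|\le\epsilon\tau$, and
\begin{equation}\label{eq:mix}
a_e^\pm=\sum_i\omega_i(e^\pm)\,a_{i,e}^\pm
\end{equation}
majorises $\phi$ on $e$. The same holds for the soft maximum.
\end{lemma}

\begin{proof}
The soft minimum is monotone and commutes with adding constants, so $G=\nabla_e\phi$ satisfies $|G|\le\epsilon\tau$. Put $g_i=\nabla_e\phi_i$, $h_i=g_i-G$ and $\omega_i^\pm=\omega_i(e^\pm)$. Then $\omega_i^+=\omega_i^-e^{-h_i/\tau}$ and $|h_i|\le\tau$. Both families of weights sum to $1$, and $|e^s-1-s|\le s^2$ for $|s|\le1$. Hence $|\sum_i\omega_i^\pm h_i|\le\tau^{-1}\sum_i\omega_i^\pm h_i^2$.

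Given $\alpha,\beta$, take $\lambda$ from Lemma \ref{lem:regular}, and put $\nu_i=\lambda\omega_i^-+(1-\lambda)\omega_i^+$. Then
\[
\sum_i\nu_ig_i^2\ge G^2+(1-2\epsilon)\sum_i\nu_ih_i^2,\qquad\Big(\sqrt{\omega_i^-}-\sqrt{\omega_i^+}\Big)^2\le\nu_i\frac{h_i^2}{\tau^2}.
\]
It follows from \eqref{eq:regular} that
\[
a_e^-\alpha+a_e^+\beta\ge\sum_ig_i^2\,\theta_e(\alpha\omega_i^-,\beta\omega_i^+)\ge\theta_e(\alpha,\beta)\Big[G^2+(1-2\epsilon-\Lambda'\epsilon^2)\sum_i\nu_ih_i^2\Big].
\]
It suffices to choose $\epsilon$ with $2\epsilon+\Lambda'\epsilon^2\le1$.
\end{proof}

Any function with a majorant of load $1$ has gradient bounded by a constant $C_0$. Note that \eqref{eq:mix} averages the loads at each vertex.

\begin{lemma}[Approximate distance functions]\label{lem:dist}
Let $N\ge3$. For each $y\in\cX_N$ there exists $\varrho_y:\cX_N\to\R$ with a majorant of load $1$, such that $\sd(\cdot,y)\le\varrho_y\le\sd(\cdot,y)+C\log N$.
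\end{lemma}

\begin{proof}
Choose at most $CN^d$ calibrations such that $\max p_\psi\cdot v\ge(1-\frac1N)\|v\|$ for all $v$. For $y'\in\cX$, let $f_{y'}$ be the soft maximum of the corresponding functions $\psi-\psi(y')$ at temperature $C_0/\epsilon$. Then
\[
\big(1-\tfrac1N\big)\|[x]-[y']\|-C\le f_{y'}(x)\le\|[x]-[y']\|+C\log N .
\]
Let $\varrho_y$ be the soft minimum of $f_{y'}$ over all lifts $y'$ of $y$, at the same temperature. By Lemma \ref{lem:soft} it has a majorant of load $1$, and both are $N\Z^d$-periodic. At most $C(1+j)^d$ lifts satisfy $\|[x]-[y']\|\le\sd(x,y)+jN$, and $\sd\le CN$. Hence $\varrho_y\ge\sd(\cdot,y)-C$. Adding a constant finishes the proof.
\end{proof}

The slope of $Q_tu$ is not bounded uniformly, so no single temperature is suitable everywhere. We use dyadic temperatures, together with time shifts that select the temperature matching the local slope.

\begin{proposition}[Multiscale soft minimum]\label{prop:multi}
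Let $N$ be sufficiently large, $L=\log N$, $u:\cX_N\to\R$ and $0<T\le N^{3/2}$. There exist $t_0\le CL$, independent of $u$, and a subsolution $\phi$ on $[t_0,t_0+T]$ with
\[
\phi_{t_0}\le u+CL,\qquad\phi_{t_0+T}\ge Q_{t_0+T}u-C .
\]
\end{proposition}

\begin{proof}
\emph{Step 1: building blocks.} Let $A=d+8$, and let $B\ge1$ be a constant to be chosen. Put $\tau_j=2^j$, $s_j=BL/\tau_j$ and $t_0=2BL$. For $t\in[t_0,t_0+T]\subset[1,N^2]$ define
\[
R_y=\varrho_y+C_0+4C_0\log\frac{N^2}t,\qquad r_y=\frac{R_y}t,\qquad P_{y,j}=u(y)+\frac{R_y^2}{2(t-s_j)}+A\tau_jL .
\]
Multiplying the majorant of $\varrho_y$ by $(R_y(e^\pm)+C_0)^2/(t-s_j)^2$ gives a majorant of $P_{y,j}$. Since $R_y\ge C_0$ and $t-s_j\ge t/2$, its load is at most
\[
\frac{R_y^2+3C_0R_y}{(t-s_j)^2}\le-2\partial_tP_{y,j}.
\]
Moreover,
\begin{equation}\label{eq:blocks}
|\nabla_eP_{y,j}|\le4C_0r_y(e^\pm),\qquad P_{y,j}-P_{y,j+1}\ge\tau_jL\Big(\frac B4\Big(\frac{r_y}{\tau_j}\Big)^2-A\Big).
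\end{equation}
As $r_y\le CN$, we can fix $n$ with $\tau_n\le CN$ and $|\nabla_eP_{y,n}|\le\epsilon\tau_n$ for all $y$, $e$ and $t$.

For $j=0,\dots,n$, let $\phi_j$ be the soft minimum at temperature $\tau_j$ of the functions $P_{y,j}$, $y\in\cX_N$, together with $\phi_{j-1}$ if $j\ge1$. We call these functions the \emph{entries of level $j$}. There are at most $N^{d+1}$ of them. Define $a_j$ recursively by \eqref{eq:mix}, adding $N^{-4}$ to every coefficient. The time derivative of a soft minimum is the weighted average of the time derivatives. Hence
\begin{equation}\label{eq:load}
2\partial_t\phi_n+\load a_n\le C(n+1)N^{-4}\le N^{-2}.
\end{equation}

\emph{Step 2: $a_n$ is a majorant of $\phi_n$.} Fix $t$ and $e$. Call an entry \emph{relevant} if its weight is at least $N^{-A}$ at an endpoint of $e$. An entry $F$ of level $j$ has such a weight at $x$ precisely when $F(x)\le\phi_j(x)+A\tau_jL$. Call level $j$ \emph{active} if $j=n$, or if $\phi_j$ is a relevant entry of level $j+1$. We show by induction on $j$:
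\[
\text{if level $j$ is active, then $a_j$ majorises $\phi_j$ on $e$, and $|\nabla_e\phi_j|\le2\epsilon\tau_j$.}
\]

Let level $j$ be active. We first check that all its relevant entries have gradient at most $\epsilon\tau_j$ on $e$. For $\phi_{j-1}$ this is the induction hypothesis, and for $P_{y,n}$ it is the choice of $n$. Let $j<n$. Let $x$ be an endpoint at which $\phi_j$ has weight at least $N^{-A}$ in level $j+1$, and let $x'$ be the other endpoint. Then $\phi_j(x)\le P_{y,j+1}(x)+2A\tau_jL$ for all $y$. Suppose that
\begin{equation}\label{eq:near}
P_{y,j}(x)\le\phi_j(x)+(2A+1)\tau_jL+4C_0r_y(x).
\end{equation}
By \eqref{eq:blocks}, the ratio $q=r_y(x)/\tau_j$ then satisfies $Bq^2/4\le5A+1+4C_0q$. We fix $B$ so large that this forces $4C_0q\le\epsilon$. Thus \eqref{eq:near} implies $|\nabla_eP_{y,j}|\le\epsilon\tau_j$.

This covers all entries of weight at least $N^{-A}$ at $x$, and in particular the entry of largest weight at $x$. Evaluating that entry at $x'$ gives $\phi_j(x')\le\phi_j(x)+(A+1)\tau_jL$. Consequently, by \eqref{eq:blocks}, every $P_{y,j}$ of weight at least $N^{-A}$ at $x'$ satisfies \eqref{eq:near} as well.

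Lemma \ref{lem:soft} now applies to the soft minimum $\tilde\phi$ of the relevant entries. The other entries have total weight at most $N^{-7}$ at both endpoints. Thus $|\nabla_e\phi_j-\nabla_e\tilde\phi|\le2\tau_jN^{-7}$, and the weights for $\tilde\phi$ exceed those for $\phi_j$ by a factor of at most $(1-N^{-7})^{-1}$. So \eqref{eq:mix} majorises $\phi_j$ on $e$ up to an error $C\tau_j^2N^{-7}(\alpha+\beta)$. The added term $N^{-4}$ absorbs this error, which completes the induction. By \eqref{eq:load}, $\phi=\phi_n-tN^{-2}$ is a subsolution.

\emph{Step 3: endpoint values.} At time $t_0$ we have $\phi_n(x)\le\phi_0(x)\le P_{x,0}(x)\le u(x)+CL$. At all times, $P_{y,j}\ge Q_tu+A\tau_jL$. Induction then gives $\phi_j\ge Q_tu-N^{-7}\sum_{i\le j}\tau_i\ge Q_tu-1$.
\end{proof}

\begin{theorem}[Lower bound]\label{thm:lower}
We have $\cD\ge\cK-C(1+\cK)^{1/3}$. If the mobilities are regular, then $\cD\ge\cK-C\log N$.
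\end{theorem}

\begin{proof}
Fix $m^0\ne m^1$ and take $T=\cD(m^0,m^1)$. Propositions \ref{prop:dual} and \ref{prop:lift}, together with \eqref{eq:Kant}, give
\[
\cK^2\le(\cD+2\tau)\big((1+C\tau^{-2})\cD+C\tau\big).
\]
The choice $\tau=(1+\cD)^{1/3}$ yields $\cK\le\cD+C(1+\cD)^{1/3}$. This proves the first claim, which is trivial when $\cD\ge\cK$. For regular mobilities and large $N$, we have $T\le CN$ by Lemma \ref{lem:coarse}. Proposition \ref{prop:multi} then gives $\cK^2\le(\cD+C\log N)^2$. Bounded values of $N\ge2$ are absorbed into the constant.
\end{proof}

\section{Proof of the upper bound}\label{sec:upper}

By \eqref{eq:convex}, it suffices to join two Dirac masses. Fix $x,y\in\cX_N$ and put $T=\sd(x,y)$. By Lemma \ref{lem:coarse} we may assume that $T$ is large. Lift $x$ and $y$ to $\cX$ so that $[y]-[x]=Tv$ with $\|v\|=1$. Let $\psi,g,m^\star,\theta^\star,J^\star$ be as in Proposition \ref{prop:cell}(ii). Recall that $|g_e|\le C$, so that $|J_e^\star|\le C\theta_e^\star$. No constant below depends on $v$.

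\subsection{General mobilities}

Some of the numbers $\theta_e^\star$ may be tiny or zero. We therefore add a small background mass, and spread the travelling bump less in the directions of low mobility.

\begin{proposition}[Transport of a Dirac mass]\label{prop:upper-gen}
We have $\cD(\delta_x,\delta_y)\le T+CT^{1/3}$.
\end{proposition}

\begin{proof}
\emph{Step 1: a covering graph.} Choose a spanning tree of $(V,E)$ of maximal total weight for the weights $\theta_e^\star$, and let $F$ be the set of the other edges. If $b$ is a tree edge and $f\in F$ joins the two components of the tree with $b$ removed, then maximality gives $\theta_f^\star\le\theta_b^\star$.

Consider the graph on $\Z^F\times V$ in which each cell $\{n\}\times V$ carries a copy of the tree, and each $f\in F$ leads from $(n,f^-)$ to $(n+\mathbf 1_f,f^+)$. Lift the tree to $\cX$ by a map $s:V\to\cX$ whose image contains $x$. The lift of $f$ starting at $s(f^-)$ ends at $s(f^+)+z_f$ for some bounded $z_f\in\Z^d$. The folding principle applies to the map
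\[
(n,i)\mapsto s(i)+\sum_{f\in F}n_fz_f .
\]
Since $\dive J^\star=0$, we have $\sum_FJ_f^\star z_f=\sum_EJ_e^\star\xi_e=v$.

\emph{Step 2: the curve.} For $t\in[0,T]$ put
\[
\kappa=(2+\min\{t,T-t\})^{-2/3},\qquad\bar m=(1-\kappa)m^\star+\frac\kappa{|V|},\qquad\bar\theta_e=\theta_e^\star+\kappa,\qquad w_f=\frac{\bar\theta_f^{1/2}}\kappa .
\]
Then $w_f\ge1$ and $|\dot w_f|\le\kappa^{3/2}w_f=(\bar\theta_f\kappa)^{1/2}$. The functions
\[
p_f(z)=\frac1{2w_f}e^{-|z-J_f^\star t|/w_f},\qquad j_f(z)=p_f(z)\Big(J_f^\star+\dot w_f\,\frac{z-J_f^\star t}{w_f}\Big)
\]
solve $\partial_tp_f+\partial_zj_f=0$ on $\R$. Set $\rho_f(l)=\int_l^{l+1}p_f$ for $l\in\Z$, and
\[
\rho(n)=\prod_{f\in F}\rho_f(n_f),\qquad m_t(n,i)=\rho(n)\,\bar m(i).
\]
Through the edge of type $f$ leaving the cell $n$ we send the flux ${\rm out}_f=\rho(n)j_f(n_f+1)/\rho_f(n_f)$. The flux entering the cell through type $f$ is then ${\rm in}_f=\rho(n)j_f(n_f)/\rho_f(n_f)$. The total mass of each cell is correctly balanced, so the continuity equation determines a unique flux on the tree edges. If $V_b$ denotes the component containing $b^-$ after removal of $b$, this flux is
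\begin{equation}\label{eq:tree}
J(n,b)=\sum_{f^+\in V_b}{\rm in}_f-\sum_{f^-\in V_b}{\rm out}_f-\partial_t\big(\rho(n)\bar m(V_b)\big).
\end{equation}

\emph{Step 3: the action.} Let $M(n)=1+\sum_F|n_f-J_f^\star t|/w_f$, and note that $\sum_n\rho M^2\le C$. The function $\log p_f$ is $w_f^{-1}$-Lipschitz, and $|J_f^\star|/w_f\le C\kappa\bar\theta_f^{1/2}$. Therefore
\[
\frac{{\rm in}_f}\rho,\ \frac{{\rm out}_f}\rho=J_f^\star+O\big(M(\bar\theta_f\kappa)^{1/2}\big),\qquad\frac{{\rm in}_f-{\rm out}_f}\rho=\frac{\partial_t\rho_f}{\rho_f}=O(M\kappa).
\]
In \eqref{eq:tree}, the last term and the edges $f$ with both ends in $V_b$ contribute $O(M\kappa\rho)$. The edges with exactly one end in $V_b$ satisfy $\bar\theta_f\le\bar\theta_b$, and the signed sum of their $J_f^\star$ is $J_b^\star$. Thus, for all $e\in E$,
\[
J(n,e)=\rho(n)\Big[J_e^\star+O\big(M(\bar\theta_e\kappa)^{1/2}\big)\Big].
\]
By superadditivity, the mobility of the edge $(n,e)$ is at least $\rho(n)\hat\theta_e$. Here $\hat\theta_e=(1-\kappa)\theta_e^\star+\kappa\theta_e(1,1)/|V|$ for tree edges, and there is an additional factor $\exp(-1/w_e)$ for $e\in F$. In both cases $\hat\theta_e\ge c\bar\theta_e$ and $|\hat\theta_e-\theta_e^\star|\le C\kappa$. Completing the square and using $\sum_E\theta_e^\star g_e^2=1$, we find
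\[
\cA(m_t,J_t)\le\sum_{n,e}\bigg[\frac{(J-\rho\hat\theta_eg_e)^2}{\rho\hat\theta_e}+2Jg_e-\rho\hat\theta_eg_e^2\bigg]\le C\kappa+2\frac{\rm d}{{\rm d}t}\int\psi\dd m_t-1 .
\]
The mean of $n_f$ is $J_f^\star t+O(1)$, so $\int\psi\dd m_t=\psi(x)+t+O(1)$. The total action is therefore at most $T+CT^{1/3}$. Hence the endpoints of the folded curve are at distance at most $T+CT^{1/3}$. At times $0$ and $T$ all widths $w_f$ are bounded. By Lemma \ref{lem:coarse}, these endpoints lie within distance $C$ of $\delta_x$ and $\delta_y$.
\end{proof}

\subsection{Regular mobilities}

For regular mobilities we argue by duality. We introduce a Markov chain that passes close to $y$ with probability at least $T^{-C}$. A subsolution that grows too much between $x$ and $y$ would make this probability smaller, by Davies' method of exponential weights \cite{Davies}.

Put $\kappa=1/T$, $\bar m=m^\star+\kappa$, $\bar\theta_e=\theta_e^\star+\kappa$ and $\Gamma=1+\max_e|g_e|$. Each edge $e$ gives rise to a forward and a backward \emph{arc}, to which we assign the weights $\Gamma\bar\theta_e\pm\frac12J_e^\star$. Let $q_\alpha$ and $\xi_\alpha$ be the weight and the displacement of the arc $\alpha$, and let $q_i$ be the total weight leaving a vertex $i$. Then $\kappa\le q_\alpha\le C$. The same total weight $q_i$ enters $i$, and the sum of $q_\alpha\xi_\alpha$ over one period is $v$. Let $(X_t)$ be the Markov chain on $\cX$ that starts at $x$ and leaves $i$ along $\alpha$ at rate $q_\alpha/\bar m(i)$.

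\begin{lemma}[Heat kernel lower bound]\label{lem:heat}
There exist $s\le CT$ and $y'\in\cX$ with $|[y']-[y]|\le C$ such that $\bP(X_s=y')\ge T^{-C}$.
\end{lemma}

\begin{proof}
We count trajectories as in \cite{Whittle}. Write the circulation $Tq$ on the quotient graph as a positive combination of at most $2|E|$ directed cycles, and round the coefficients up. This gives an integer circulation with $1\le Tq_\alpha\le n_\alpha\le Tq_\alpha+C$. Put $y'=x+\sum_\alpha n_\alpha\xi_\alpha$, and let $n_i$ be the sum of $n_\alpha$ over the arcs leaving $i\in V$.

The BEST theorem \cite{BEST} implies that a connected directed multigraph in which every vertex $i$ has in-degree and out-degree $n_i$ has at least $\prod_i(n_i-1)!$ Eulerian circuits with a prescribed first arc. So at least $\prod_i(n_i-1)!/\prod_\alpha n_\alpha!$ walks from $x$ use each type $\alpha$ exactly $n_\alpha$ times. They all end at $y'$. The probability that the chain begins with one of these walks is at least
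\[
\prod_{i\in V}\frac1{n_i}\bigg[n_i!\prod_{\alpha\text{ leaves }i}\frac{(q_\alpha/q_i)^{n_\alpha}}{n_\alpha!}\bigg].
\]
If $q_\alpha/q_i$ is replaced by $n_\alpha/n_i$, each bracket is at least $T^{-C}$ by Stirling's formula. The ratio of these two fractions is at least $Tq_\alpha/n_\alpha$, and $(Tq_\alpha/n_\alpha)^{n_\alpha}\ge c$. Hence the probability is at least $T^{-C}$.

Conditionally on such a walk, its expected duration is $\sum_in_i\bar m(i)/q_i\le CT$. With conditional probability at least $\frac12$, the chain thus reaches $y'$ before time $CT$. It then stays there for a time $1/T$ with probability at least $c$, since all rates are at most $CT$. It follows that $\int_0^{CT}\bP(X_s=y')\dd s\ge T^{-C}$, which gives the claim.
\end{proof}

Subsolutions satisfy no uniform Lipschitz bound, so we truncate them first. We write $\uf_e=\min\{f(e^-),f(e^+)\}$.

\begin{lemma}[Truncation]\label{lem:trunc}
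Suppose that the mobilities are regular. Let $\phi$ be a $C^1$ subsolution, and put $w=\phi-\psi+t/2$ and $W=R\arctan(w/R)$ on $\cX$. If $R$ exceeds a suitable constant, then for every non-negative $f\in\ell^2(\cX)$,
\begin{equation}\label{eq:trunc}
\sum_\cX m^\star f^2\partial_tW+\sum_\cE\uf_e^2\Big(J_e^\star\nabla_eW+\tfrac1{40}\theta_e^\star|\nabla_eW|^2\Big)\le C\sum_\cE\theta_e^\star|\nabla_ef|^2 .
\end{equation}
\end{lemma}

\begin{proof}
In terms of $w$, inequality \eqref{eq:HJ} reads
\begin{equation}\label{eq:HJw}
\sum_\cX m\,\partial_tw+\sum_\cE\theta_e(m)\Big(g_e\nabla_ew+\tfrac12|\nabla_ew|^2\Big)\le\frac12\sum_\cE D_e(m).
\end{equation}
Let $h=\cos(W/R)$, so that $\partial_tW=h^2\partial_tw$. Fix an edge, drop it from the notation, and let $h_-\le h_+$ be the values of $h$ at its endpoints. Then
\begin{equation}\label{eq:trig}
|\nabla h|\le\frac{|\nabla W|}R,\qquad|\nabla W-h_-h_+\nabla w|\le\frac{|\nabla W|^2}R,\qquad|\nabla W|\le\pi h_-|\nabla w| .
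\end{equation}
The second bound follows from $h_-h_+\nabla w=R\sin(\nabla W/R)$. For the third, let $\vartheta_1,\vartheta_2$ be the two values of $W/R$, where we may assume $|\vartheta_1|\le\vartheta_2<\pi/2$. Then $h_-|\nabla w|/R=\cos\vartheta_2(\tan\vartheta_2-\tan\vartheta_1)$. This is at least $\sin(\vartheta_2-\vartheta_1)$ if $\vartheta_1\ge0$, and at least $\sin\vartheta_2$ otherwise.

We use $m=m^\star(fh)^2$ in \eqref{eq:HJw}. Both endpoint values of $fh$ lie in the interval $I=[\uf h_-,\uf h_++|\nabla f|]$. By monotonicity, $\theta_e(m)=\theta_e^\star\sigma^2$ for some $\sigma\in I$. Put $b=\sigma|\nabla w|$. By \eqref{eq:trig},
\[
\uf|\nabla W|\le\pi b,\qquad|I|\le|\nabla f|+\pi b/R .
\]
The identity $\sigma^2-\uf^2h_-h_+=\sigma(\sigma-\uf h_-)+\uf h_-(\sigma-\uf h_+)$ and \eqref{eq:trig} give
\[
|\sigma^2\nabla w-\uf^2\nabla W|\le2b|I|+\pi^2b^2/R .
\]
Finally, $D_e(m)\le C\theta_e^\star|I|^2$ by Lemma \ref{lem:defect}. Thus \eqref{eq:HJw} implies
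\[
\sum_\cX m^\star f^2\partial_tW+\sum_\cE\Big(\uf^2J^\star\nabla W+\tfrac12\theta^\star b^2\Big)\le C\sum_\cE\theta^\star\Big(|I|^2+b|I|+\frac{b^2}R\Big).
\]
For large $R$, the right-hand side is at most $\sum_\cE\theta^\star(C|\nabla f|^2+b^2/4)$. As $b^2/4\ge\uf^2|\nabla W|^2/40$, the result follows.
\end{proof}

\begin{proposition}[Transport of a Dirac mass, regular case]\label{prop:upper-reg}
If the mobilities are regular, then $\cD(\delta_x,\delta_y)\le T+C\log T$.
\end{proposition}

\begin{proof}
Take $s$ and $y'$ from Lemma \ref{lem:heat}. Let $R$ be as in Lemma \ref{lem:trunc}, and put $S=s+R+1$. No constant below depends on $R$. By Proposition \ref{prop:dual}, there is a $C^1$ subsolution on $[0,S]$ with
\[
\phi_S(y')-\phi_0(x)\ge\frac{\cD^2(\delta_x,\delta_{y'})}{2S}-1\ge\cD(\delta_x,\delta_{y'})-\frac S2-1 .
\]
Define $w$ and $W$ as above, normalising $\phi$ so that $w_0(x)=0$. Then
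\begin{equation}\label{eq:wS}
w_S(y')\ge\cD(\delta_x,\delta_y)-T-C .
\end{equation}
We assume $w_S(y')\ge2R$ and show that $R\le C\log T$. Choosing $R$ to be a larger multiple of $\log T$ then gives $w_S(y')<2R$, and \eqref{eq:wS} proves the proposition.

\emph{Step 1: a Lipschitz weight.} Put $\oW_t=\frac1R\int_t^{t+R}W_{t'}\dd t'$ for $t\in[0,s+1]$. Testing \eqref{eq:HJ} with Dirac masses gives $\partial_tw\le\frac12$. Hence $w_t(x)\le t/2$ for all $t$, and $w_t(y')\ge R$ for $t\ge s$. Therefore
\begin{equation}\label{eq:gap}
\oW_s(y')-\oW_0(x)\ge\frac{\pi R}4-\frac R4\ge\frac R2 .
\end{equation}
Since $|W|\le\pi R/2$, we have $|\partial_t\oW|\le\pi$. For neighbouring vertices $i,i'$, Proposition \ref{prop:dual} and Lemma \ref{lem:coarse} give $w_{t+1}(i')\le w_t(i)+C$. The same inequality holds for $W$, and then for $\oW$. Thus $|\nabla\oW_t|\le C$ for $t\in[0,s]$.

By convexity, $\oW$ satisfies \eqref{eq:trunc}. Replacing $m^\star,\theta^\star$ by $\bar m,\bar\theta$ on the left produces an error of at most $C\kappa\sum f^2$. Every vertex is within bounded graph distance of one where $m^\star\ge1/|V|$. Hence $\sum f^2\le C\sum\bar mf^2+C\sum|\nabla f|^2$. Since $\kappa\le\bar\theta$, we obtain
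\begin{equation}\label{eq:trunc2}
\sum_\cX\bar mf^2\partial_t\oW+\sum_\cE\uf^2\Big(J^\star\nabla\oW+\tfrac1{40}\bar\theta|\nabla\oW|^2\Big)\le C\sum_\cE\bar\theta|\nabla f|^2+C\kappa\sum_\cX\bar mf^2 .
\end{equation}

\emph{Step 2: the weighted estimate.} For a small constant $\nu>0$, let
\[
f_t(i)=e^{\nu\oW_t(i)}\,\bP(X_t=i)/\bar m(i).
\]
The rates and $\oW$ are bounded, so $f_t$ is differentiable in $\ell^2(\cX)$. The forward equation, and the balance of the weights $q$ at each vertex, give
\[
\frac12\frac{\rm d}{{\rm d}t}\sum_\cX\bar mf^2=\nu\sum_\cX\bar mf^2\partial_t\oW+\sum_\cE\Big(f(e^-)f(e^+)Z_e-\Gamma\bar\theta_e|\nabla_ef|^2\Big),
\]
where $Z_e=2\Gamma\bar\theta_e(\cosh(\nu\nabla_e\oW)-1)+J_e^\star\sinh(\nu\nabla_e\oW)$. As $\nabla\oW$ is bounded,
\[
Z\le\nu J^\star\nabla\oW+C\nu^2\bar\theta|\nabla\oW|^2,\qquad|Z|\le C\nu\bar\theta|\nabla\oW| .
\]
We write $f(e^-)f(e^+)=\uf^2+\uf|\nabla f|$ and apply Young's inequality. The contribution of each edge is then at most
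\[
\nu\uf^2\big(J^\star\nabla\oW+C\nu\bar\theta|\nabla\oW|^2\big)-\tfrac12\bar\theta|\nabla f|^2 .
\]
For small $\nu$, \eqref{eq:trunc2} now yields $\frac{\rm d}{{\rm d}t}\sum\bar mf^2\le C\kappa\sum\bar mf^2$. Since $\kappa s\le C$, we infer that
\[
e^{2\nu\oW_s(y')}\,\frac{\bP(X_s=y')^2}{\bar m(y')}\le C\,\frac{e^{2\nu\oW_0(x)}}{\bar m(x)} .
\]
By \eqref{eq:gap} and Lemma \ref{lem:heat}, this gives $e^{\nu R}\le T^C$, as required.
\end{proof}

\begin{theorem}[Upper bound]\label{thm:upper}
We have $\cD\le\cK+C(1+\cK)^{1/3}$. If the mobilities are regular, then $\cD\le\cK+C\log N$.
\end{theorem}

\begin{proof}
Apply \eqref{eq:convex} to a coupling that is optimal for $\cK$. Insert Proposition \ref{prop:upper-gen} or \ref{prop:upper-reg}, and use the inequalities of Minkowski and Jensen.
\end{proof}

\section{Proof of the Gromov--Hausdorff estimates}\label{sec:GH}

\begin{proof}[Proof of Theorem \ref{thm:main}]
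Since $\cK\le CN$, estimate \eqref{eq:main} follows from Theorems \ref{thm:lower} and \ref{thm:upper} upon dividing by $N$. Every measure on $\bT^d$ lies within distance $C/N$ of the image of $\iota_N$. Together with \eqref{eq:main}, this gives $\Delta_N\le C\eps_N$.
\end{proof}

To prove optimality, we turn the heuristic computation of the introduction into a differential inequality for the width of an arbitrary curve.

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Consider first a one-dimensional mesh. Put $\gamma=2$ for the logarithmic mean and $\gamma=1$ for the minimum.

\emph{Step 1: concentration creates a defect.} We claim that the data of Proposition \ref{prop:cell}(ii) for $v=1/\sqrt{c^\star}$ can be chosen so that $m^\star>0$, $g>0$ and
\begin{equation}\label{eq:coercive}
D_e(m)\ge c\,|\nabla_ef^{1/\gamma}|^\gamma,\qquad f=m/m^\star .
\end{equation}
On a path graph $J^\star\equiv v$, so that $\theta_e^\star>0$ and $g_e>0$. The logarithmic mean vanishes on the boundary of the quadrant, which forces $m^\star>0$. As a function of $(f(e^-),f(e^+))$, the defect is non-negative, homogeneous and zero at $(1,1)$. It has a strictly positive second derivative across the rays of the open quadrant. This gives \eqref{eq:coercive} with $\gamma=2$. For the minimum, take $m^\star=\pi$, $g_e=d_{k,k+1}$ and
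\[
a_e^-=\frac{r_{k+1}-z_k}{\pi_k},\qquad a_e^+=\frac{z_{k+1}-r_{k+1}}{\pi_{k+1}},\qquad e=(k,k+1).
\]
This is a calibration with $p_\psi=1$, and $c^\star=1$. Inequality \eqref{eq:coercive} with $\gamma=1$ is immediate.

For $m\in\cP(\cX_N)$ put $D(m)=\sum_eD_e(m)\in[0,1]$. On the cycle $\cX_N$ we have $\max f\le C/N+\sum_e|\nabla_ef|$. By \eqref{eq:coercive}, and the Cauchy--Schwarz inequality if $\gamma=2$,
\begin{equation}\label{eq:sup}
\max m\le C\big(N^{-1}+D(m)^{1/\gamma}\big).
\end{equation}

\emph{Step 2: the width of a curve.} Give the edges of $\cX_N$ the lengths $g_e$, which sum to $N\sqrt{c^\star}$. Let $\varrho$ be the resulting distance from a vertex $x_0$. Choose $x_1$ maximising $\varrho$, and put $T=\varrho(x_1)=\frac12N\sqrt{c^\star}+O(1)$. As $|\nabla_e\varrho|\le g_e$, we have
\[
\tilde D_e(m):=a_e^-m(e^-)+a_e^+m(e^+)-\theta_e(m)|\nabla_e\varrho|^2\ge D_e(m).
\]
Let $(m_t,J_t)$ join $\delta_{x_0}$ to $\delta_{x_1}$ in time $T$ with finite action, and define
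\[
H=\sum_e\bigg[\frac{(J_e-\theta_e(m)\nabla_e\varrho)^2}{\theta_e(m)}+\tilde D_e(m)\bigg]+N^{-\gamma},\qquad\sigma(t)=1+\int|\varrho-t|\dd m_t .
\]
Expanding the square gives
\begin{equation}\label{eq:excess}
I:=\int_0^TH\dd t=\int_0^T\cA(m_t,J_t)\dd t-T+O(1).
\end{equation}
At least half of the mass lies on the set $\{|\varrho-t|\le2\sigma\}$, which has at most $C\sigma$ vertices. By \eqref{eq:sup}, this implies $\sigma^{-\gamma}\le CH$.

For almost every $t$ we have $\dot\sigma=\sum_eJ_e\nabla_e|\varrho-t|-\int\sgn(\varrho-t)\dd m_t$. Replacing $J_e$ by $\theta_e(m)\nabla_e\varrho$ changes this by at most $\sqrt H$. We distribute the second term over the edges using $\load a\equiv1$. An edge on which $\varrho-t$ has constant sign then contributes $\pm\tilde D_e$, and $\sum_e\tilde D_e\le\min\{1,H\}\le\sqrt H$. There are at most two other edges, and they contribute $O(\max m)$. By \eqref{eq:sup}, $\dot\sigma\le C\sqrt H$. Thus
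\[
\sigma^{-\gamma}\le CH,\qquad\sigma^{-\gamma/2}\dot\sigma\le CH,\qquad\sigma(0)=1 .
\]
If $\gamma=1$, the second inequality gives $\sigma\le(1+CI)^2$, and the first then gives $T\le C(1+I)^3$. If $\gamma=2$, we obtain $\sigma\le e^{CI}$ and $T\le CIe^{CI}$. In both cases $I\ge cN\eps_N$ for large $N$. Taking the infimum in \eqref{eq:excess}, we find $\cD^2(\delta_{x_0},\delta_{x_1})\ge T^2+cTN\eps_N$. Therefore
\begin{equation}\label{eq:diam}
\cW_N(\delta_{x_0},\delta_{x_1})\ge\tfrac12\sqrt{c^\star}+c\eps_N .
\end{equation}
The limit space has diameter $\frac12\sqrt{c^\star}$, and the Gromov--Hausdorff distance is at least half the difference of the diameters. This proves both assertions for meshes.

\emph{Step 3: the cubic grid.} Here the effective norm is Euclidean, and the limit space has diameter $\frac12\sqrt d$. The $d$ coordinate marginals of a solution of the continuity equation are solutions on the uniform one-dimensional mesh. By subadditivity, the sum of their energies is at most the energy of the original curve. Applying \eqref{eq:diam} in each coordinate, we obtain two Dirac masses at distance at least $\sqrt d\,(\frac12+c\eps_N)$, and we conclude as before.
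\end{proof}

\end{document}
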